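\documentclass[aps,amsmath,amssymb,preprint]{revtex4}
\usepackage{bm}
\newcommand{\X}{{\bf X}}
\newcommand{\K}{{\bf K}}
\newcommand{\M}{{\bf M}}
\newcommand{\R}{{\bf R}}
\newcommand{\m}{{\bf m}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bk}{{\bm\kappa}}
\newcommand{\ex}{\hat{\bf x}}
\newcommand{\ey}{\hat{\bf y}}

\begin{document}

\title{Exact negative-index Snell behavior from prisms of a right-handed array of dielectric cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study refraction by prisms cut from a square array of identical
dielectric cylinders in air. It is proved that, for any negative number
$n$ and any finite set of prisms with a common entrance face and
rational orientations, one array of sufficiently high permittivity obeys
Snell's law with exactly the index $n$ on all the prisms. Yet every wave
that propagates in this array is right-handed. The beam inside the
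prisms also follows the path expected for a left-handed material. With
two dielectric films on each face, the reflected and transmitted
amplitudes approach those of any prescribed lossless left-handed medium.
We also give a condition on the faces under which a prism experiment is
conclusive.
\end{abstract}

\maketitle

A medium with negative permittivity and permeability carries waves whose
energy flows against the wave vector. Veselago named such a medium
left-handed and showed that its refractive index is negative \cite{Ves}.
Pendry's proposal of a perfect lens \cite{Pendry} then made it important
to recognize a left-handed material (LHM) in the laboratory. The usual
test sends a beam normally into a prism of angle $\phi$, measures the
exit angle $\theta$, and reads the index from $\sin\theta=n\sin\phi$
\cite{Shelby}. Houck et al.\ strengthened the test by obtaining
consistent indices from two prisms \cite{Houck}.

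Kuo and Ye argued that this is not enough \cite{KY}. They simulated two
prisms made of a square array of cylinders of permittivity 14, in a
partial gap of the first band, and found the apparent indices
$-0.84\pm0.17$ and $-0.87\pm0.21$. Their example gives itself away,
however, since the beam bends at the entrance in spite of the normal
incidence. One could still hope that more prisms, better precision, or
an image of the interior beam would always expose an imitation.

Several related facts are known. Notomi showed that a photonic crystal
has an isotropic effective index near a band edge \cite{Notomi}. Luo et
al.\ found that the right-handed first band of a square lattice refracts
negatively at the [11] face \cite{Luo}. Huang, Lu and Sridhar obtained
the same effect at the [10] face by doubling the surface period
\cite{Huang}. Foteinopoulou and Soukoulis proposed the wedge experiment
as the means of separating right-handed negative refraction from true
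left-handedness, and later noted that its design needs some prior
knowledge of the bands \cite{FS}. The directions of the beams in these
works follow from the conservation of the tangential wave number, which
has been put on a rigorous footing \cite{LS}. That law does not say
whether an allowed beam carries any energy. The amplitudes have been
computed for particular structures, by simulation or by the Wiener--Hopf
method \cite{TT}, and antireflection layers have been designed
numerically \cite{SG}.

In this Letter we prove that a right-handed array can pass the test on
any finite number of prisms, with any prescribed negative index, with no
discrepancy between the prisms, and with the correct interior beam. The
band edge and the doubled period are ideas taken from
Refs.~\cite{Notomi,Luo,Huang}. What is new, to our knowledge, is the
exact law on arbitrarily many prisms and the rigorous treatment of the
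amplitudes, for cylinders of finite radius and faces of every rational
orientation.

We consider waves with the electric field $E$ along the cylinders, in
the following setting. (1) The cylinders have radius $r$, permittivity
$\epsilon>1$ and permeability 1. They are centered on the square lattice
$\mathbb Z^2$, the lattice constant being the unit of length. With
$k=\omega/c$, and $\chi(\X)$ the indicator function of the cylinders,
\begin{equation}
\Delta E+(k^2+\tau\chi)E=0,\qquad \tau=k^2(\epsilon-1).
\label{wave}
\end{equation}
(2) A face is parallel to a lattice vector $\bP=(p,q)$ with coprime
entries. We measure $x$ along the face and $y$ into the crystal, both
from a lattice point, and keep the cylinders whose centers have $y\ge0$.
(3) If $p$ and $q$ are both odd, nothing more is done, and the face has
the period $\R=\bP$. Otherwise every second cylinder of the row $y=0$ is
removed, and $\R=2\bP$. We write $L=|\R|$. In both cases the zone corner
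$\M=(\pi,\pi)$ satisfies
\begin{equation}
\M\cdot\R\in2\pi\mathbb Z .
\label{parity}
\end{equation}
(4) As in Refs.~\cite{Luo,FS}, a Bloch wave is called right-handed if
$\K\cdot{\bf v}>0$, where $\K$ is its wave vector in the first Brillouin
zone and ${\bf v}$ its group velocity.

We first state the result. Fix a radius $0<r\le0.37$, an index $n<0$, an
entrance face, and any number $N$ of exit faces making acute wedge angles
$\phi_j$ with it, where $|n|\sin\phi_j<1$. For every sufficiently large
$\epsilon$ there is a frequency $k$, of order $\epsilon^{-1/2}$ and in
the partial gap of the first band, at which the following statements
hold.

(i) {\it Every propagating Bloch wave is right-handed.}

(ii) {\it A plane wave incident on any of the faces at an angle
$\vartheta$, with $|\sin\vartheta|<\min(1,|n|)$, gives one reflected and
one refracted wave. The energy of the latter flows at an angle
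$\vartheta'$ with}
\begin{equation}
n\sin\vartheta'=\sin\vartheta+O(1/\epsilon).
\label{inside}
\end{equation}
{\it The wave launched by normal incidence on the entrance face leaves
the exit faces at angles $\theta_j$ that satisfy, exactly,}
\begin{equation}
\sin\theta_j=n\sin\phi_j,\qquad j=1,\dots,N .
\label{snell}
\end{equation}

(iii) {\it The fraction of the power that crosses a face, in either
direction, is}
\begin{equation}
T=4g^2|n|k^2\cos\vartheta\cos\vartheta'+O(k^3),
\label{T}
\end{equation}
{\it where $g$ depends only on the face and on $r$. For each face,
$g\ne0$ for all but at most finitely many $r$. At an exceptional radius,
one extra thin cylinder per period makes $g\neq0$.} We suppose below that
this cylinder has been added if it is needed.

(iv) {\it Given any $\mu<0$, two plane films of the same dielectric can
be placed in front of each face, with positions and thicknesses
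independent of $\epsilon$, so that (ii) still holds and the reflected
and transmitted amplitudes differ by $O(\epsilon^{-1/2})$ from the
Fresnel amplitudes of the LHM with permeability $\mu$ and permittivity
$n^2/\mu$. For $n=\mu=-1$ this gives $T=1-O(1/\epsilon)$ at every fixed
angle.}

In (iv) a Bloch wave is normalized by the power it carries, up to a sign.
The constants in the error terms depend on $r$, $n$, $\mu$, the faces and
$\vartheta$. We prove these statements for plane faces and then pass to
finite prisms.

The cause of the effect lies in the top of the first band. Let
$\lambda_j(\K,\tau)$ be the Bloch eigenvalues of $-\Delta-\tau\chi$, so
that the dispersion relation is $\lambda_j=k^2$. Let $Y$ be the unit
square centered on the cross section $\Omega$ of a cylinder. Let $\tau_0$
be the minimum of $\int_Y|\nabla u|^2/\int_\Omega|u|^2$ over functions
vanishing on $\partial Y$, and let $\psi>0$ be the minimizer.

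The first nonzero Neumann eigenvalue of $\Omega$ is $\tau_*=j_*^2/r^2$,
where $j_*=1.841\ldots$ is the first zero of $J_1'$. Take the trial
function equal to $J_0(j_*|\X|/r)$ in $\Omega$, to
$J_0(j_*)\ln(2|\X|)/\ln(2r)$ for $r<|\X|<1/2$, and to zero beyond. Since
$J_1(j_*)=j_*J_0(j_*)$, it has
\[
\int_Y\left(|\nabla u|^2-\tau_*\chi u^2\right)
=2\pi J_0(j_*)^2\left[\frac1{|\ln 2r|}-j_*^2\right],
\]
which is negative for $r<0.372$. Hence $\tau_0<\tau_*$, and the
Poincar\'e inequality on $\Omega$ gives
\begin{equation}
Q(u)\equiv\int_Y\left(|\nabla u|^2-\tau_0\chi|u|^2\right)
\ge\left(1-\frac{\tau_0}{\tau_*}\right)\int_Y|\nabla u|^2
\quad\mbox{if }\int_\Omega u=0 .
\label{Q}
\end{equation}
Some combination of the first two Bloch functions has zero mean on
$\Omega$, so $\lambda_2(\K,\tau_0)>0$ for all $\K$. Odd reflection across
the cell edges extends $\psi$ to a solution $\Psi$ with Bloch vector
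$\M$. Therefore $\lambda_1(\M,\tau_0)=0$.

This is the only maximum of the band, and it is nondegenerate. Indeed,
let $f\ge0$ be a small bump around the point $(1/2,0)$, and put
$f_\K=\sum_\m e^{i\K\cdot\m}f(\X-\m)$. Then
\[
Q(\psi,f_\K)=\oint_{\partial Y}f_\K\,\partial_n\psi=-c\,(1+e^{-iK_1}),
\]
with $c>0$ by Hopf's lemma. Since $Q(\psi)=0$, the trial function
$\psi+c'(1+e^{iK_1})f_\K$ with small $c'>0$ yields
$\lambda_1(\K,\tau_0)\le-c''|1+e^{iK_1}|^2$ with $c''>0$. The same holds
with $K_2$. By analytic perturbation theory \cite{Kato} and the symmetry
of the square, for $\tau$ near $\tau_0$,
\begin{equation}
\lambda_1(\M+\bk,\tau)=\lambda_1(\M,\tau)-b(\tau)|\bk|^2+O(|\bk|^4),
\qquad b>0,
\label{band}
\end{equation}
and this function is even in each component $\kappa_i$.

We now choose the frequency. Let $\ey_0$ be the inward normal of the
entrance face. Since
$\partial_\tau\lambda_1=-\int_\Omega\psi^2/\int_Y\psi^2\neq0$ at
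$(\M,\tau_0)$, the equation
\begin{equation}
\lambda_1(\M+nk\ey_0,\tau)=k^2
\label{tune}
\end{equation}
has an analytic solution $\tau(k)=\tau_0+O(k^2)$. The corresponding
permittivity $\epsilon=1+\tau(k)/k^2$ takes every large value as $k\to0$.
For small $k$ the only propagating waves are those of the first band near
$\M$. By Eq.~(\ref{band}) they have $|\bk|=|n|k[1+O(k^2)]$, and ${\bf v}$
is a positive multiple of the vector
\begin{equation}
\partial\lambda_1/\partial\kappa_i=-\kappa_i\,[2b+O(k^2)].
\label{vel}
\end{equation}
The wave vector in the first zone has
$K_i=\kappa_i-\pi\,{\rm sgn}\,\kappa_i$ when $\kappa_i\ne0$. Thus
$K_iv_i>0$ when $\kappa_i\neq0$, and $v_i=0$ otherwise. This proves (i).

A face cannot tell $\M+\bk$ from $\bk$. For a tangential wave number
$\beta=k\sin\vartheta$, phase matching requires
$(\M+\bk)\cdot\R-\beta L\in2\pi\mathbb Z$. By Eq.~(\ref{parity}), and
because $kL$ is small, this means $\bk\cdot\ex=\beta$. Two points of the
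contour satisfy this condition, and only one sends energy into the
crystal. In the air only the specular order propagates.
Equation~(\ref{inside}) now follows from Eq.~(\ref{vel}). At normal
incidence the excited wave has exactly $\bk=nk\ey_0$, by
Eq.~(\ref{tune}). Its component along the $j$th exit face is
$nk\sin\phi_j$, which gives Eq.~(\ref{snell}). This settles the
directions in (ii).

To find the amplitudes we must solve the problem of a single face. For
this purpose we treat $\sigma=(\beta,k^2,\tau-\tau_0)$ as three
independent small parameters. Let $U_\bk=e^{i\bk\cdot\X}\Psi_\bk$, where
$\Psi_\bk$ is the spectral projection of $\Psi$ onto the lowest
antiperiodic mode of $-(\nabla+i\bk)^2-\tau\chi$. This Bloch wave is
analytic in $\bk$ and $\tau$, and $\overline{U_\bk}=U_{-\bar\bk}$. We
normalize $\int_Y\Psi^2=1/b(\tau_0)$. At the frequency chosen above, the
Hellmann--Feynman formula gives the mean flux
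\begin{equation}
\int_Y{\rm Im}\,(\overline{U_\bk}\nabla U_\bk)
=\tfrac12\nabla\lambda_1\int_Y|U_\bk|^2=-\bk+O(k^2).
\label{flux}
\end{equation}
The equation $\lambda_1(\M+\beta\ex+\eta\ey,\tau)=k^2$ has two small roots
$\eta_1,\eta_2$, with Bloch waves $U_1,U_2$. The combinations
\[
w_1=\frac{U_1+U_2}{2},\qquad w_2=\frac{U_1-U_2}{i(\eta_1-\eta_2)}
\]
are symmetric in the roots, and hence analytic in $\sigma$ by the
Weierstrass preparation theorem. At $\sigma=0$ they are real, $w_1=\Psi$,
and $w_2-y\Psi$ is bounded. We seek fields for which $e^{-i\beta x}E$ has
period $L$ in $x$ and
\begin{equation}
E\simeq\left\{\begin{array}{ll}
e^{i\beta x}\left(A\cos\gamma y+B\gamma^{-1}\sin\gamma y\right),
& y\to-\infty,\\[2pt]
Cw_1+Dw_2, & y\to+\infty,
\end{array}\right.
\label{asym}
\end{equation}
up to exponentially decaying terms. Here $\gamma^2=k^2-\beta^2$.

We use the following standard theorem on an elliptic operator $\cal L$ in
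a strip with periodic ends \cite{NP}. Let $H^2_{\delta}$ and
$L^2_{\delta}$ denote the Sobolev and Lebesgue spaces with the weight
$e^{\delta|y|}$. Suppose that neither end has a Floquet exponent with
$|{\rm Im}\,\eta|=\delta>0$, and that the ends have altogether $d$
independent Floquet solutions with $|{\rm Im}\,\eta|<\delta$, polynomial
factors being allowed. Then ${\cal L}:H^2_{\pm\delta}\to L^2_{\pm\delta}$
are Fredholm operators, and the index for $-\delta$ exceeds that for
$\delta$ by $d$. Moreover, every solution in $H^2_{-\delta}$ is, at each
end, a combination of those Floquet solutions plus a remainder in
$H^2_\delta$. (The proof shifts the contour of the Floquet transform, and
needs no smoothness of a bounded potential.)

At $\sigma=0$ the only real exponents are the double root in the air and
the double root at $\M$ in the crystal. For a small fixed $\delta$ and all
small $\sigma$ we therefore have $d=4$, with the four solutions shown in
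Eq.~(\ref{asym}). The operator is formally self-adjoint, so its two
indices are opposite, and the index on $H^2_\delta$ is $-2$. Write $E$ as
the sum of the two expressions in Eq.~(\ref{asym}), each multiplied by a
smooth cutoff $\zeta_\mp(y)$ supported at its own end, and a remainder
$e^{i\beta x}u$ with $u\in H^2_\delta$. If any two of $A,B,C,D$ are
prescribed, Eq.~(\ref{wave}) becomes a Fredholm problem of index zero for
$u$ and the other two. This problem depends analytically on $\sigma$.

The key fact is that, at $\sigma=0$, a solution with $B=D=0$ vanishes. In
a cell that contains a cylinder, $E$ solves the equation and $\psi$
vanishes on the boundary, so $Q(\psi,E)=0$. Choose $c$ such that $E-c\psi$
has zero mean on the cylinder. Then $Q(E)=Q(E-c\psi)\ge0$ by
Eq.~(\ref{Q}), with equality only if $E=c\psi$. In an empty cell the
corresponding integral is $\int|\nabla E|^2\ge0$. Add these quantities
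over the cells of one period of the strip, up to a large distance on both
sides. The sum equals $\int\bar E\,\partial_nE$ over two distant curves
made of cell edges. This tends to zero, because $\nabla E\to0$ in the air
and $\Psi$ vanishes on the cell edges in the crystal. Every term is
therefore zero. So $E$ vanishes on the boundaries of the occupied cells
and is constant in the empty ones. It is then zero in the air in front of
the face, and everywhere by unique continuation.

It follows that the problem with $B$ and $D$ prescribed is uniquely
solvable for all small $\sigma$. The face is thus described by an
analytic matrix, analogous to the interface matrix of effective-mass
theory \cite{Ando}:
\begin{equation}
\begin{pmatrix}A\\ C\end{pmatrix}
=Z(\sigma)\begin{pmatrix}B\\ D\end{pmatrix},
\qquad g\equiv Z_{21}(0)\in\mathbb R .
\label{Z}
\end{equation}
For incidence from the air, let $U_1$ be the refracted wave, so that
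$\eta_1=nk\cos\vartheta'+O(k^3)$ and $\eta_2=-\eta_1+O(k^3)$. With
reflected and transmitted amplitudes $a_r$ and $a_t$,
\begin{equation}
A=1+a_r,\quad B=i\gamma(1-a_r),\quad C=a_t,\quad
D=\tfrac i2(\eta_1-\eta_2)a_t .
\label{amp}
\end{equation}
Equation~(\ref{Z}) gives $a_r=-1+O(k)$ and $a_t=2ig\gamma+O(k^2)$. The
incident flux is $\gamma$, so Eq.~(\ref{flux}) yields Eq.~(\ref{T}). The
flux-normalized scattering matrix is a $2\times2$ unitary matrix, and so
$T$ is the same in both directions.

We must still show that $g\ne0$, since otherwise the face would be opaque
to this order. We do so first for thin cylinders. Set $\sigma=0$. It
suffices to construct a solution with $(C,D)=(1,0)$, for then $gB=1$. The
function
\[
G(\X)=-\frac1{2\pi}\ln\left|1-e^{2\pi(ix-y)/L}\right|
\]
is a Green's function of $-\Delta$ on the strip. It decays like
$e^{-2\pi y/L}$ as $y\to+\infty$ and approaches $y/L$ as $y\to-\infty$.
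Put $F=(\Delta+\tau_0\chi)(\zeta_+\Psi)$, which has compact support. Then
$E=\zeta_+\Psi+G*(F+f)$ is the desired solution, provided that the source
$f$ on the cylinders decays exponentially and solves the multiple
scattering equation
\begin{equation}
\tau_0^{-1}f-\chi\,G*f=\chi\,G*F .
\label{MS}
\end{equation}
On the cylinder at the site $\m$, write
$f(\m+r{\bm\xi})=r^{-2}f_\m({\bm\xi})$ with $|{\bm\xi}|<1$. We use the
squared norm $\sum_\m e^{2\delta'y_\m}\|f_\m\|^2$, where
$0<\delta'<2\pi/L$ is small and independent of $r$. The values of $G$ and
$\nabla G$ at nonzero sites are summable with the weight
$e^{\delta' y}$. Hence the operator in Eq.~(\ref{MS}) equals, in operator
norm,
\begin{equation}
{\cal E}-\pi\,|e\rangle\langle e|\,{\cal S}+O(r).
\label{split}
\end{equation}
Here $e=\pi^{-1/2}$ is the normalized constant on the unit disk, and
$\cal E$ and $\cal S$ are defined through the Green's function $G_\K$ of
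$-\Delta$ with Bloch vector $\K$. The operator $\cal E$ acts on each
cylinder separately, as $(\tau_0r^2)^{-1}$ minus the integral operator
with kernel $G_\M(r{\bm\xi}-r{\bm\xi}')$. The matrix $\cal S$ acts on the
occupied sites. It has the entries $G(\m-\m')$ off the diagonal and
$(G-G_\M)(0)$ on it, and does not depend on $r$.

The self-adjoint operator $\cal E$ annihilates $\psi(r{\bm\xi})$. Its
other eigenvalues are at least $(\tau_0^{-1}-\tau_*^{-1})/r^2$, by the
Poincar\'e inequality and the min--max principle. They tend to infinity as
$r\to0$, since a trial function constant on $\Omega$ and logarithmic
outside gives $\tau_0r^2\le2/|\ln2r|$. The Poincar\'e inequality also
bounds the squared distance of $\psi$ from its mean in $L^2(\Omega)$ by
$(\tau_0/\tau_*)\int_\Omega\psi^2$. The normalized null vector therefore
tends to $e$. If we eliminate its orthogonal complement from
Eq.~(\ref{split}), the remaining Schur complement tends in norm to
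$-\pi{\cal S}$. So Eq.~(\ref{MS}) is solvable for small $r$ if $\cal S$ is
invertible.

Now $\cal S$ is a lattice convolution restricted to the occupied sites.
For $e^{i\K\cdot\R}=1$ and ${\rm Im}\,\K=\delta'\ey$, the sum
$\sum_\m G(\X+\m)e^{-i\K\cdot\m}$ over all sites of the strip converges
to $G_\K(\X)$. The symbol of the convolution is thus
$S(\K)=(G_\K-G_\M)(0)$. It continues analytically to real $\K$, apart
from the pole $1/(\K\cdot\K)$ at $\K=0$. For real $\K$ the heat kernel
gives
\[
S(\K)=\int_0^\infty\left[\Theta_s(K_1)\Theta_s(K_2)-\Theta_s(\pi)^2\right]ds,
\]
where, by Jacobi's triple product with $\varrho=e^{-1/(4s)}$,
\[
\sqrt{4\pi s}\,\Theta_s(K)=\sum_{l\in\mathbb Z}\varrho^{l^2}e^{ilK}
=\prod_{l\ge1}(1-\varrho^{2l})
\left[(1-\varrho^{2l-1})^2+2\varrho^{2l-1}(1+\cos K)\right].
\]
Consequently $S(\K)\ge c\,(2+\cos K_1+\cos K_2)$ with $c>0$. Along a real
line in the direction $\ey$, the symbol is positive except for a double
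pole where the line meets $0$ and a double zero where it meets $\M$.

Let $\bP'$ complete $\bP$ to a lattice basis and point into the crystal.
Put $z=e^{-i\K\cdot\bP'}$. The weight $\delta'$ places $z$ on a circle
slightly larger than the unit circle. On it a factor
$(1-z/z_0)(1-z_0/z)$ with $|z_0|=1$ winds once around the origin. The zero
at $\M$ thus contributes $+1$ to the winding number $W$ of $S$, and the
pole contributes $-1$. We recall the Wiener--Hopf theorem \cite{BS}. An
analytic symbol without zeros on the circle factors as $S_-z^WS_+$. Its
semi-infinite Toeplitz matrix is then the product of an invertible upper
triangular matrix, the shift by $W$ places, and an invertible lower
triangular matrix, the inverses being triangular in the same sense. If
$p$ and $q$ are odd, there is one site per row, and the line
$e^{i\K\cdot\bP}=1$ contains both $0$ and $\M$. Then $W=0$ and $\cal S$ is
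invertible.

For the other faces there are two sites per row. Restore the removed site
for a moment, and split $\cal S$ into its even and odd parts, for which
$e^{i\K\cdot\bP}=\pm1$. The even part contains the pole and has $W=-1$.
By the factorization it is onto, and its kernel is spanned by one vector
whose first entry is nonzero. The odd part contains the zero and has
$W=1$. It is injective, and its range has codimension one and does not
contain $(1,0,0,\dots)$. The total index is zero, and it remains zero when
the row and column of the removed site are deleted. A null vector of the
resulting matrix, extended by zero, is mapped by the restored matrix to a
vector supported on the removed site. The odd part forces this image, and
the odd component of the null vector, to vanish. The even component then
lies in the kernel and has zero first entry, so it vanishes too. Hence
$\cal S$ is invertible for every face, and $g\ne0$ for all small $r$.

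Next we pass to thick cylinders. A change of the radius from $r$ to a
nearby $r'$ is produced by the map $\X\mapsto\X+(r'/r-1){\bf V}(\X)$,
where ${\bf V}$ is smooth, equals $\X-\m$ near the cylinder at $\m$, and
vanishes near the cell edges and in the empty cells. After this change of
variables the coefficients of the equation are analytic in $r'$. So are
the simple eigenvalue $\tau_0$ and the function $\Psi$, and therefore so
is the unique solution with $(B,D)=(1,0)$. Thus $g$ is analytic on
$0<r<0.372$ and has no zeros near $r=0$. It can have only finitely many
zeros in $0<r\le0.37$.

To treat these exceptional radii we use the Wronskian
$[E,E']=L^{-1}\int_0^L(E\,\partial_yE'-E'\partial_yE)\,dx$, which is
independent of $y$ at $\sigma=0$. Subtracting the fluxes (\ref{flux}) of
$U_{1,2}=w_1\pm\frac i2(\eta_1-\eta_2)w_2$ and letting $k\to0$, we find
$[w_1,w_2]=-1$. Any two solutions therefore obey
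\begin{equation}
AB'-A'B=-(CD'-C'D).
\label{wron}
\end{equation}
Let $E_1$ and $E_2$ be the solutions with $(B,D)=(1,0)$ and $(0,1)$.
Equation~(\ref{wron}) shows that $Z_{12}(0)=g$. Both solutions are harmonic
and not identically zero in the air, so $E_1E_2\ne0$ at some point in
front of the face. Put a thin cylinder $\Omega'$ there. This is a small
perturbation of the operator on $H^2_\delta$, so Eq.~(\ref{Z}) persists,
and the new solution $\tilde E_1$ tends to $E_1$ locally uniformly as
$\Omega'$ shrinks. Green's identity gives
\[
g-\tilde g=\frac{\tau_0}{L}\int_{\Omega'}\tilde E_1E_2\ne0 .
\]
Hence $\tilde g\ne0$ if $g=0$. This completes the proof of (ii) and (iii).

We turn to the films, and now prescribe $C$ and $D$. Since $g\ne0$, this
problem is also uniquely solvable. At $\sigma=0$ the choice $(C,D)=(1,0)$
gives real values $(A_0,B_0)$ with $B_0=1/g$. Our aim is to convert this
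field into the constant $\pm\alpha$ outside the films, where
$\alpha=\sqrt{-\mu}$.

Consider first the average of the field over $x$, as a function $u$ of the
distance from the face. Take any $(A,B)$ in the closed disk of radius
$|B_0|/2$ about $(A_0,B_0)$, and choose the overall sign so that $u$ has
the slope $|B|$. Inside a film $u''=-\tau_0u$. Start the first film at a
large distance $h$, where $u\approx|B|h$, and end it when the slope has
fallen to $-1/h$. Then $u$ decreases linearly. Start the second film where
$u=-[\alpha^2-1/(\tau_0h^2)]^{1/2}$, and end it when the slope is zero.
Since $u^2+u'^2/\tau_0$ is constant in a film, $u=-\alpha$ from there on.
Both films have thickness $O(1/h)$, and they depend continuously on
$(A,B)$.

The films also reflect the evanescent orders, and this alters $(A,B)$. Let
$\chi_f(y)$ be their indicator function and $\Pi$ the average over $x$.
First add only the term $\tau\chi_f(1-\Pi)$ to the equation for
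$e^{-i\beta x}E$. By the trace inequality its norm from $H^2_\delta$ to
$L^2_\delta$ is at most a constant times the square root of the total
thickness. It is therefore $O(h^{-1/2})$, wherever the films lie. The
modified problem is uniquely solvable, and at $\sigma=0$ it returns real
values of $(A,B)$ within $O(h^{-1/2})$ of $(A_0,B_0)$. The remaining term
$\tau\chi_f\Pi$ is then included exactly by continuing the $x$ average
outward through the films, which changes nothing nearer to the face. For
large $h$ we have obtained a continuous map of the disk into itself, from
the assumed $(A,B)$ to the films and back to the resulting $(A,B)$.
Brouwer's theorem gives a fixed point, and we keep the corresponding
films.

With these films, the amplitudes outside are
$(A,B)^T=\Lambda(\sigma)(C,D)^T$, where $\Lambda$ is analytic,
$\Lambda_{11}(0)=\pm\alpha$ and $\Lambda_{21}(0)=0$.
Equation~(\ref{wron}) gives $\Lambda_{22}(0)=\mp1/\alpha$. Complex
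conjugation reverses $\beta$, so $\Lambda_{21}=ic\beta+O(k^2)$ with $c$
real. To see that $c=0$, take $(C,D)=(1,0)$ at a fixed oblique angle. The
flux in the air is ${\rm Im}(\bar AB)=\pm\alpha c\beta+O(k^2)$. In the
crystal the cross term between $U_1$ and $U_2$ vanishes, because it is
independent of $y$ and yet acquires a nontrivial phase under
$y\to y+L$. By Eq.~(\ref{flux}) the flux there is
$-(\eta_1+\eta_2)/4+O(k^2)=O(k^2)$. Hence $c=0$.

Put $(\tilde C,\tilde D)=\pm\alpha(C,D)$. By Eq.~(\ref{flux}), this
assigns to a Bloch wave, to leading order, the amplitude of the plane wave
that carries the same power in the LHM. For $C=O(1)$ and $D=O(k)$ we have
shown that
\begin{equation}
A=\tilde C+O(k),\qquad \frac Bk=\frac{\tilde D}{\mu k}+O(k).
\label{BC}
\end{equation}
Up to $O(k)$, these are Maxwell's boundary conditions at the surface of a
medium of permeability $\mu$, for incidence from either side. With
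Eq.~(\ref{amp}) they give
\[
a_r=\frac{\cos\vartheta-(n/\mu)\cos\vartheta'}
{\cos\vartheta+(n/\mu)\cos\vartheta'}+O(k),\qquad
\tilde C=1+a_r+O(k).
\]
The denominator is positive, and the same one occurs for incidence from
the crystal. This proves (iv).

The results carry over to pulses in finite prisms. Fix $\epsilon$. For
$\bk$ near $\bk_0=nk\ey_0$, the Bloch wave $U_\bk$ has a smooth frequency
$\omega(\bk)$. It is the refracted wave of one exact solution at the
entrance face, and the incident wave of another at the exit face. Both
solutions are smooth in $\bk$. Superpose each family with the weight
$\rho(\ell(\bk-\bk_0))e^{-i\omega(\bk)t}$, where $\rho$ is smooth with
compact support, and normalize the energy. Let the prism have size of order
$\ell^2$, with the central ray passing at distances of this order from the
corners.

For times of order $\ell^2$, integration by parts in $\bk$ confines each
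propagating term to within $\ell^{3/2}$ of a point moving along its ray.
It confines each decaying term to the same distance from the place and
time of impact. The errors are smaller than any power of $1/\ell$. To this
accuracy the first superposition solves the wave equation of the prism
until the pulse is halfway across. At that moment it coincides with the
second, apart from the reflected pulse, which moves freely away. The second
remains valid until after the pulse has left the exit face. By energy
conservation and Duhamel's formula, the true field differs from these by an
equally small error. Hence, as $\ell\to\infty$, the energy that leaves on
the first passage travels in the direction $\theta_j$, and its fraction
tends to the product of the two values of $T$. With the films for
$n=\mu=-1$, this fraction is $1-O(1/\epsilon)$.

The mechanism also shows when a prism experiment can be trusted. Consider
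any two-dimensional crystal whose faces, including any coating, have the
lattice periods $\R_0,\dots,\R_N$. Suppose that one Bloch wave $\K$,
launched at normal incidence, produces exit beams that obey
Eq.~(\ref{snell}) with $n<0$. Phase matching gives
$(\K-nk\ey_0)\cdot\R_j\in2\pi\mathbb Z$ for all $j$. If the $\R_j$ generate
the whole lattice, then $\K$ equals $nk\ey_0$ up to a reciprocal lattice
vector. If moreover $nk\ey_0$ lies inside the first zone, then
$\K\cdot{\bf v}=nk\,\ey_0\cdot{\bf v}<0$, because the energy flows inward.
The wave is then truly left-handed. In our construction all the periods
lie in the checkerboard sublattice, however many prisms are used. By
contrast, unaltered [10], [31] and [21] faces, with wedge angles of
$18.4^\circ$ and $26.6^\circ$, generate the square lattice. Our result
therefore does not imply that experiments such as Ref.~\cite{Houck} were
misread.

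We close with two comments. First, the same bulk array displays any chosen
negative $\mu$, depending only on its films. A permeability retrieved from
reflection and transmission thus need not be a property of the bulk, even
when it fits all angles of incidence. A dependence of retrieved parameters
on the termination has been seen numerically \cite{Dec}. The imitation is
revealed by the phase of the interior field, which alternates in sign from
one cylinder to the next. Second, we have not estimated how large
$\epsilon$ must be, and we make no claim for the value 14 used in
Ref.~\cite{KY}. Some growth of $\epsilon$ with $N$ is unavoidable. The
Rayleigh quotient at $\K=(\pi,0)$ shows that the partial gap lies above
$k=\pi/\sqrt\epsilon$, while a single propagating order in the air
requires $kL\le2\pi$. Thus $L\le2\sqrt\epsilon$, and only $O(\epsilon)$
orientations are available.

To summarize, a right-handed array of ordinary dielectric cylinders can
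obey Snell's law exactly, with any prescribed negative index, on any finite
number of prisms. It can also reproduce the interior beam of a left-handed
medium and, with films, its Fresnel amplitudes, to any desired accuracy.
Adding prisms does not by itself make the test conclusive. Using faces
whose periods generate the lattice does, for a single Bloch wave with
$nk\ey_0$ in the first zone.

\end{document}
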